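\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\leads}{\rightsquigarrow}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Grid diagrams, annuli and shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{knot Floer homology; grid diagram; shellable poset; Alexander duality}

\begin{abstract}
Sarkar proved that the closed intervals of the poset underlying the grid complex of a knot are EL-shellable. His domains avoid the $X$ markings, and so never contain an annulus. We treat all positive domains. Every closed interval becomes EL-shellable once square roots of the horizontal annuli are adjoined, and we determine exactly which choices of blocked squares and square roots make all intervals shellable. Without square roots, each open interval is Alexander dual to an explicit complex of annuli. It is a PL ball or sphere precisely when no subinterval is a cross, and in general its homology is arbitrary.
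\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology was defined by Ozsv\'ath and Szab\'o \cite{OSz} and by Rasmussen \cite{Ras}. It can be computed from a grid diagram, using a chain complex whose differential counts empty rectangles on a torus \cite{MOS,MOST,OSS}. Sums of consecutive rectangles are called positive domains, and they partially order the generators of the complex.

Sarkar \cite{Sar} proved that every closed interval of this poset is EL-shellable when the domains avoid the $X$ markings. He deduced that there is a PL flow category whose morphism spaces are balls. Such domains contain no full row or column of the grid. The version in his thesis \cite{SarT} already singles out horizontal annuli as the thing to be excluded, and we claim no novelty for domains that contain no row. Rectangles missing a fixed column are the edges of the quantum Bruhat graph of type $A$. For that graph Brenti, Fomin and Postnikov \cite{BFP} obtained lexicographic shellings from Dyer's reflection orders \cite{Dyer}.

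The full knot Floer complex, however, involves domains containing rows and columns. These annuli correspond to disk bubbles. Manolescu and Sarkar \cite{MS} built a knot Floer stable homotopy type from the domains avoiding a single marking, and Tao \cite{Tao} studied the associated obstruction complexes on the whole grid. In \cite{MS} the moduli spaces are constructed inductively by obstruction theory, and not from shellings.

In this paper we extend Sarkar's theorem to all positive domains. It does not extend literally: the union of a row and a column, which we call a \emph{cross}, gives a disconnected open interval. The remedy is to adjoin a formal square root of an annulus, which plays the part of the bubble. Theorem~\ref{thm:main} says that once the rows have square roots, \emph{every} closed interval is EL-shellable, with no condition on the domain. Theorem~\ref{thm:sharp} shows that this is sharp. Block any set of squares, and give square roots to any set of the unblocked annuli. Then all closed intervals are shellable if and only if every row is blocked or has a square root, or the same holds for every column. In particular, without square roots, the blocked squares must meet every row or every column.

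The shelling also describes the intervals that are not shellable. For a positive domain $D$ of index $\mu$, let $A(D)$ be the simplicial complex of sets of annuli whose sum is at most $D$. The open interval of $D$ is homotopy equivalent to the complement of $A(D)$ in $S^{\mu-2}$ (Theorem~\ref{thm:dual}). It is Cohen--Macaulay if and only if it is a PL ball or sphere, if and only if no subinterval is a cross (Theorem~\ref{thm:cm}). The cohomology of any finite complex occurs as the homology of an open interval (Theorem~\ref{thm:universal}). One question remains open. We do not know whether an individual interval without square roots, which contains a row and a column but no cross, must be shellable as well as being a ball.

Our labels for rectangles are slopes, as in Dyer's construction. The square roots of the rows are inserted where the imaginary root sits in a convex order on an affine root system.

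\section{Partially ordered sets}

All our closed intervals are finite and graded. The \emph{length} of a closed interval is the number of covering relations, or \emph{steps}, in a maximal chain. Its \emph{atoms} are the steps leaving its least element. It is \emph{thin} if every subinterval of length two has exactly two maximal chains. It is \emph{shellable} if its order complex is shellable. It is \emph{Cohen--Macaulay} over a field if, for every closed subinterval of length $\ell$, the reduced homology of the corresponding open interval vanishes below degree $\ell-2$. The empty complex is regarded as $S^{-1}$.

Label the steps by elements of a totally ordered set. A chain is \emph{increasing} if its labels weakly increase from bottom to top. The labeling is an \emph{EL-labeling} if every closed subinterval has exactly one increasing maximal chain, and this chain is lexicographically first. A closed interval with such a labeling is \emph{EL-shellable}.

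\begin{thm}[\cite{Bj80,DK}]\label{thm:basic}
An EL-shellable closed interval is shellable, and a shellable one is Cohen--Macaulay over every field. If a closed interval of length $\ell\ge1$ is thin and shellable, then the order complex of the open interval is a PL sphere of dimension $\ell-2$.
\end{thm}

\begin{thm}[\cite{Koz}]\label{thm:closure}
Let $f$ be an order-preserving map from a finite poset to itself, with $f\circ f=f$ and $f(a)\preceq a$ for all $a$. Then the order complex of the poset collapses onto the order complex of the image of $f$.
\end{thm}

\begin{lem}\label{lem:criterion}
Suppose that the steps leaving any one element have distinct labels, and that
\begin{enumerate}
\item in every subinterval of length two, the lexicographically first maximal chain is increasing;
\item in every closed subinterval, an increasing maximal chain begins with the atom of smallest label.
\end{enumerate}
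Then the labeling is an EL-labeling.
\end{lem}

\begin{proof}
Two consecutive steps of the lexicographically first chain are lexicographically first in the interval that they span. So that chain is increasing, by (1). Applying (2) to the tails of an increasing chain shows that it takes the smallest available label at every stage. So it is the lexicographically first chain.
\end{proof}

\section{Grid diagrams}\label{sec:grid}

Fix $n\ge2$. The integer lines cut the torus $T=\R^2/n\Z^2$ into $n^2$ \emph{squares}. These form $n$ \emph{rows} and $n$ \emph{columns}, together called \emph{annuli}. We will usually lift pictures to $\R^2$. For points $r=(r_1,r_2)$ and $s=(s_1,s_2)$, we write $r\le s$ if $r_1\le s_1$ and $r_2\le s_2$, and $r<s$ if both inequalities are strict. We put $[r,s]=[r_1,s_1]\times[r_2,s_2]$, and we use the compass directions NE, NW, SE, SW.

A \emph{generator} $x$ is a set of $n$ lattice points of $T$, one on each horizontal and each vertical grid circle. Its preimage in $\R^2$ is $\wt x$. A \emph{$2$-chain} is an integer valued function on the squares, and a set of squares is identified with its indicator function. A $2$-chain $D$ is a \emph{domain from $x$ to $y$} if, at every lattice point $w$,
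\begin{equation}\label{eq:corner}
D(\mathrm{NE})+D(\mathrm{SW})-D(\mathrm{NW})-D(\mathrm{SE})=x(w)-y(w).
\end{equation}
Here the four squares are those around $w$, and $x,y$ are read as indicator functions. The domain is \emph{positive} if $D\ge0$. It \emph{contains} $E$ if $D\ge E$. The set of squares where $D\neq0$ is $\supp D$. Every annulus is a domain from $x$ to $x$.

Suppose $p<q$ are points of $\wt x$ and the closed rectangle $[p,q]$ contains no other point of $\wt x$. Then its width and height are less than $n$, and its image $R$ in $T$ is an \emph{empty rectangle from $x$}. It is a domain from $x$ to the generator $x'$ obtained by replacing $p,q$ with the NW corner $p'$ and the SE corner $q'$. Each annulus $K$ contains exactly one empty rectangle from $x$, which we call $R_K(x)$.

\begin{lem}[{\cite[Section 2.1]{MS}}]\label{lem:index}
The Maslov index $\mu$ is additive under concatenation of domains, and empty rectangles have index one. Every positive domain $D$ is a concatenation of $\mu(D)$ empty rectangles. A positive domain of index two is one of the following:
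\begin{enumerate}
\item a sum of two rectangles that move four different points, with two decompositions, which use these rectangles in the two orders;
\item an L-shaped hexagon, with two decompositions, obtained by cutting horizontally or vertically from the reflex corner;
\item an annulus, with one decomposition.
\end{enumerate}
\end{lem}

The decomposition was first stated in \cite{Sar}, and its proof is corrected in \cite{MS}. There the domain is assumed to vanish on some square. The general case follows by first subtracting rows.

We now define the posets. Take a variable $W_P$ for each square $P$, and put $W^E=\prod_P W_P^{E(P)}$ for $E\ge0$. Fix a set $\mc K$ of annuli. For each $K\in\mc K$ adjoin a commuting symbol $\theta_K$ with
\[
\theta_K^2=W^K.
\]
Every monomial is uniquely of the form $W^E\theta_\Sigma$, where $\Sigma\subseteq\mc K$ and $\theta_\Sigma=\prod_{K\in\Sigma}\theta_K$. Common factors can be cancelled from equations between monomials.

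\begin{defn}
The elements of $\mc G_{\mc K}$ are the products $xm$ of a generator and a monomial. We declare $xm\preceq ym'$ if $m'=mW^D\theta_\Theta$ for some positive domain $D$ from $x$ to $y$ and some $\Theta\subseteq\mc K$. The pair $(D,\Theta)$ is the \emph{type} of the interval $[xm,ym']$, and $D$ is its \emph{domain}.
\end{defn}

The number $\mu(D)+|\Theta|$ is additive. By Lemma~\ref{lem:index}, $\preceq$ is therefore a partial order, and this number is the length of the interval. An interval of type $(D,\Theta)$ starting at $xm$ has three kinds of atoms:
\begin{itemize}
\item an empty rectangle $R\le D$ from $x$, after which the remaining interval has type $(D-R,\Theta)$;
\item $\theta_K$ with $K\in\Theta$, after which it has type $(D,\Theta\sm\{K\})$;
\item $\theta_K$ with $K\in\mc K\sm\Theta$ and $K\le D$, after which it has type $(D-K,\Theta\cup\{K\})$.
\end{itemize}
The domain of a subinterval is contained in $D$.

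Let $\B$ be a set of \emph{blocked} squares, and suppose that the annuli in $\mc K$ are disjoint from $\B$. Let $\mc G^\B_{\mc K}$ be the subposet in which the variables $W_P$ with $P\in\B$ do not occur. Up to isomorphism, its closed intervals are those of $\mc G_{\mc K}$ whose domain vanishes on $\B$.

When $\mc K=\varnothing$, an interval with domain $D$ from $x$ is the poset
\[
\mc P(D)=\{E\mid E\text{ is a domain from }x\text{ and }0\le E\le D\}.
\]
The closed intervals in \cite{Sar} are the duals of the posets $\mc P(D)$ for which $D$ avoids the $X$ markings. The direction of the order is immaterial, because reflecting $D-E$ in a vertical line identifies the dual of $\mc P(D)$ with the poset of the reflected domain.

We need three lemmas about supports. Rotation by $180^\circ$ and reflection in the diagonal preserve \eqref{eq:corner}, so each lemma may also be used after applying these symmetries.

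\begin{lem}\label{lem:box}
Let $G$ be a positive domain from $z$. Let $P,P'$ be squares in the plane, with $P'$ strictly above and strictly to the left of $P$. Let $P_1,P_2$ be the two squares lying in the row of one and the column of the other. Call the rectangle spanned by the centers of $P$ and $P'$ their \emph{box}, and suppose that it contains $k$ points of $\wt z$. Then
\[
G(P)+G(P')\ge G(P_1)+G(P_2)-k.
\]
\end{lem}

\begin{proof}
Sum \eqref{eq:corner} over the lattice points in the box.
\end{proof}

Fix a generator $z$ and a set $S$ of squares of $T$. For $r,s\in\wt z$, write $r\leads s$ if there is a sequence $r=w^0\le w^1\le\dots\le w^k=s$ in $\wt z$, with $k\geq0$, in which any two consecutive points lie in a common rectangle made of squares that project into $S$.

For $r<s$, a square of $[r,s]$ is \emph{SE-exposed} if no point of $\wt z$ in the interior of $[r,s]$ lies weakly SE of its SE corner. \emph{NW-exposed} squares are defined in the same way.

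\begin{lem}\label{lem:stair}
If all SE-exposed squares of $[r,s]$ project into $S$, or all NW-exposed squares do, then $r\leads s$.
\end{lem}

\begin{proof}
Among the points of $\wt z$ in the interior of $[r,s]$, take those with no other such point weakly to their SE. Together with $r$ and $s$ they form a sequence $r=w^0<w^1<\dots<w^k=s$. If a square of $[w^l,w^{l+1}]$ were not SE-exposed, some $w^m$ would lie strictly to the right of $w^l$ and strictly below $w^{l+1}$. This is impossible, so these rectangles project into $S$. The other case is symmetric.
\end{proof}

\begin{lem}\label{lem:arm}
Let $G$ be a positive domain from $z$, let $S=\supp G$, and suppose that $G$ vanishes on the square $P=[c,c+1]\times[d,d+1]$. Suppose that $b,s\in\wt z$ satisfy the following.
\begin{enumerate}
\item $b_1\le c$, $b_2\ge d+1$, and $b$ is the only point of $\wt z$ in $[b_1,c]\times[d+1,b_2]$.
\item $s_1\ge c$, $s_1>b_1$, and $0<s_2-b_2<n$.
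\item $G$ is positive on the \emph{arm} $[c,\max(c+1,s_1)]\times[b_2,s_2]$.
\end{enumerate}
Then $b\leads s$.
\end{lem}

\begin{proof}
Let $P'$ be an SE-exposed square of $[b,s]$. By Lemma~\ref{lem:stair} it is enough to show that $G(P')>0$. This is given if $P'$ lies in the arm, so assume that $P'$ is to the left of the column of $P$.

Let $w$ be a lattice point in the box of $P$ and $P'$. If $w_2\le b_2$, then $w\notin\wt z$ by (1). If $w_2>b_2$, then $w$ is either interior to $[b,s]$ and weakly SE of the SE corner of $P'$, or directly below $s$ at distance less than $n$. Again $w\notin\wt z$. The square in the column of $P$ and the row of $P'$ lies in the arm, so Lemma~\ref{lem:box} gives $G(P')\ge1$.
\end{proof}

In Lemma~\ref{lem:arm} the arm points up from $P$. The symmetries give versions in which it points down, right or left. For arms pointing down or right, the point $b$ lies SE of $P$. For arms pointing down or left, the conclusion has the form $r\leads b$.

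\section{Shellability}

Choose an $n$-periodic function $\varphi\colon\Z\to\R$ whose $n$ values are linearly independent over $\mathbb Q$. The \emph{slope} of an empty rectangle $R$ with lift $[p,q]$ is
\[
\lambda(R)=\frac{\varphi(q_1)-\varphi(p_1)}{q_1-p_1}.
\]
Slopes are nonzero, and two rectangles have the same slope only if they occupy the same columns. In particular, different empty rectangles from one generator have different slopes.

Number the rows $H_1,\dots,H_n$ and the columns $V_1,\dots,V_n$. For each $K\in\mc K$ choose a square $P_K$ in $K$. Define $e_K(W^E\theta_\Sigma)$ to be $2E(P_K)+1$ if $K\in\Sigma$, and $2E(P_K)$ otherwise. Multiplication by $\theta_K$ raises $e_K$ by one. We label the steps leaving $xm$ by the following triples, ordered lexicographically:
\begin{align*}
R&\longmapsto(\lambda(R),\,0,\,0),\\
\theta_{H_i}&\longmapsto(0,\,i,\,\varepsilon\, e_{H_i}(m)),\qquad\text{where }\varepsilon=\operatorname{sign}\lambda(R_{H_i}(x)),\\
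\theta_{V_j}&\longmapsto(\infty,\,j,\,-e_{V_j}(m)).
\end{align*}
Different steps leaving one element have labels that differ in the first two coordinates. These two coordinates depend only on the rectangle or the annulus.

\begin{thm}\label{thm:main}
Let $I$ be a closed interval of $\mc G_{\mc K}$, and suppose that every row contained in its domain belongs to $\mc K$. Then the labeling above is an EL-labeling of $I$. In particular, if $\mc K$ contains all the rows, then every closed interval of $\mc G_{\mc K}$ is EL-shellable.
\end{thm}

By reflection in the diagonal, $I$ is also EL-shellable if every column contained in its domain belongs to $\mc K$. The hypothesis passes to subintervals, so we only need to verify the two conditions of Lemma~\ref{lem:criterion} for $I$ itself.

\begin{lem}\label{lem:two}
If $I$ is as in Theorem~\ref{thm:main} and has length two, then its lexicographically first maximal chain is increasing.
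\end{lem}

\begin{proof}
Let $I$ have type $(D,\Theta)$. If $\Theta\ne\varnothing$, or if $D$ is as in Lemma~\ref{lem:index}(1), there are two chains. They take the same two steps in opposite orders, and the claim is clear.

Let $D$ be a hexagon. Let $a$ be the slope over the columns of its tall part, and $b$ the slope over its remaining columns. The slope $c$ over its full width is a weighted average of these, so it lies strictly between them. In each decomposition, one rectangle has the reflex corner in the interior of an edge. That rectangle comes second if the corner belongs to the initial generator, and first if it belongs to the final generator. So the two sequences of slopes are either $(a,c)$ and $(b,a)$, or $(c,a)$ and $(a,b)$. In both cases the lexicographically smaller sequence is increasing.

If $D$ is a column, its two rectangles have equal slopes and form an increasing chain. This chain precedes $(\theta_D,\theta_D)$, if the latter exists.

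If $D$ is a row, then $D\in\mc K$. The chains are $(R,D-R)$, where $R=R_D(x)$, and $(\theta_D,\theta_D)$. Since $\varphi$ is periodic, the slopes of $R$ and $D-R$ have opposite signs. If $\lambda(R)<0$, then $(R,D-R)$ comes first and is increasing. If $\lambda(R)>0$, then $(\theta_D,\theta_D)$ comes first, and it is increasing because $\varepsilon=1$.
\end{proof}

For the second condition, we must show that lower bounds on slopes pass from the second step of a chain back to the first. Let $t\in\R$, let $z$ be a generator, and let $S$ be a set of squares. Call $(z,S)$ \emph{$t$-steep} if
\begin{itemize}
\item every empty rectangle from $z$ lying in $S$ has slope at least $t$, and
\item $t\le0$ in case $S$ contains a row.
\end{itemize}
For $w\in\Z^2$ put $F(w)=\varphi(w_1)-tw_1$. An empty rectangle $[r,s]$ has slope at least $t$ if and only if $F(r)\le F(s)$. Also $F(w+(n,0))=F(w)-tn$. Rotation by $180^\circ$ preserves all slopes if we replace $\varphi(a)$ by $-\varphi(-a)$, so we may continue to use this symmetry.

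\begin{lem}\label{lem:monotone}
If $(z,S)$ is $t$-steep and $r\leads s$, then $F(r)\le F(s)$.
\end{lem}

\begin{proof}
We may assume that $r\le s$ lie in one rectangle made of squares of $S$. If $[r,s]$ contains a third point of $\wt z$, split at that point and use induction on the distance from $r$ to $s$. Otherwise there are three possibilities. If $r_1=s_1$, then $F(r)=F(s)$. If $r_1<s_1$ and $r_2=s_2$, then $s=r+(n,0)$ and $S$ contains a row, so $t\le0$. If $r<s$, then $[r,s]$ is an empty rectangle in $S$.
\end{proof}

\begin{lem}\label{lem:rectangle}
Let $D$ be a positive domain from $x$, let $R\le D$ be an empty rectangle from $x$ to $x'$, and let $t=\lambda(R)$. If $(x',\supp(D-R))$ is $t$-steep, then so is $(x,\supp D)$.
\end{lem}

\begin{proof}
Put $G=D-R$ and $S=\supp D$. The function $F$ takes the same value at all four corners $p,q,p',q'$ of any one lift of $R$. The only points of $\wt x'$ in that lift are $p'$ and $q'$.

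\smallskip
\emph{Step 1: $(x',S)$ is $t$-steep.} In this step $\leads$ refers to $(x',\supp G)$.

Let $Q=[r,s]$ lift an empty rectangle from $x'$ that lies in $S$ but not in $\supp G$. Then $G$ vanishes on a square $P$ common to $Q$ and a lift $[p,q]$ of $R$. Since the two rectangles share a square and both are empty, $r,s\notin[p,q]$ and $p',q'\notin Q$. These four conditions say, respectively,
\begin{gather*}
r_1<p_1\ \text{ or }\ r_2<p_2,\qquad s_1>q_1\ \text{ or }\ s_2>q_2,\\
p_1<r_1\ \text{ or }\ q_2>s_2,\qquad q_1>s_1\ \text{ or }\ p_2<r_2.
\end{gather*}
It follows that either $p_1<r_1<s_1<q_1$ and $r_2<p_2<q_2<s_2$, or the same holds with the two coordinates exchanged. In other words, the rectangles cross like a plus sign. This applies to every lift of $R$ that overlaps $Q$. As all widths and heights are less than $n$, there is only one such lift. So $G$ is positive on the rest of $Q$.

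In the first case, Lemma~\ref{lem:arm} with arms pointing up and down gives $p'\leads s$ and $r\leads q'$. In the second case, arms pointing right and left give $q'\leads s$ and $r\leads p'$. Either way $F(r)\le F(s)$, by Lemma~\ref{lem:monotone}.

Now suppose that a row lies in $S$ but not in $\supp G$. Lift it to a horizontal strip. Then $G$ vanishes on a square $P$ common to the strip and a lift $[p,q]$ of $R$. Let $r$ be the point of $\wt x'$ on the upper boundary of the strip with $p_1-n<r_1\le p_1$, and let $s=r+(n,0)$. The point $s$ is not in $[p,q]$, so $q_1<s_1\le p_1+n$. Hence $G$ is positive on the strip between $q_1$ and $s_1$, and between $r_1$ and $p_1$.

Lemma~\ref{lem:arm} with the arm pointing right gives $q'\leads s$. Either $r=p'$, or $r<p'$ and the arm pointing left gives $r\leads p'$. Thus $F(r)\le F(s)=F(r)-tn$, and $t\le0$.

\smallskip
\emph{Step 2: $(x,S)$ is $t$-steep.} In this step $\leads$ refers to $(x',S)$, to which Lemma~\ref{lem:monotone} now applies. The condition on rows has been checked. Let $Q=[r,s]$ lift an empty rectangle from $x$ in $S$, other than $R$. We must show that $F(r)\le F(s)$. Call a point \emph{fixed} if it lies in both $\wt x$ and $\wt x'$. If $r$ and $s$ are fixed, then $r\leads s$ and we are done. Up to rotation, two cases remain.

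Suppose that $r=p$ for a lift $[p,q]$ of $R$. Then $s$ is fixed. Neither of the two rectangles contains the other, so $Q$ contains $p'$ or $q'$. Thus $p'\leads s$ or $q'\leads s$, which suffices.

Suppose that $s=p$ for a lift $[p,q]$ of $R$. Then $[r,q]$ is the union of $Q$, $[p,q]$ and
\[
Y=[r_1,p_1]\times[p_2,q_2],\qquad Z=[p_1,q_1]\times[r_2,p_2].
\]
All widths and heights here are less than $n$, so the interiors of $Y$ and $Z$ contain no translate of $p$ or $q$ by $n\Z^2$. Every point of $\wt x$ in these interiors is therefore fixed.

Let $Y_0$ be the set of squares of $Y$ that have no fixed interior point of $Y$ weakly SE of their SE corner. Define $Z_0$ likewise, using $Z$ and the NW direction. If $P'\in Y_0$ and $P\in Z_0$, then $p$ is the only point of $\wt x$ in their box. The other two corner squares of the box lie in $Q$ and in $[p,q]$. Lemma~\ref{lem:box} gives $D(P)+D(P')\ge1$. Hence $D$ is positive on all of $Y_0$ or on all of $Z_0$.

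If $r$ is fixed, apply Lemma~\ref{lem:stair} to $[r,p']=Q\cup Y$ or to $[r,q']=Q\cup Z$. We get $r\leads p'$ or $r\leads q'$, so $F(r)\le F(s)$.

If $r$ is not fixed, then $r=q-(n,n)$, and $F(s)-F(r)=-tn$. The bottom squares of $Y$ lie in $Y_0$, and with the bottom squares of $[p,q]$ they make up a row of $T$. The top squares of $Z$ lie in $Z_0$, and with the top squares of $Q$ they make up a row of $T$. So $S$ contains a row, and $t\le0$ by Step~1.
\end{proof}

\begin{lem}\label{lem:row}
Let $D$ be a positive domain from $x$ containing a row $H$. If $\lambda(R_H(x))>0$ and $(x,\supp(D-H))$ is $0$-steep, then $(x,\supp D)$ is $0$-steep.
\end{lem}

\begin{proof}
Here $F$ is periodic. It takes a single value $F_-$ at the points of $\wt x$ on the lower boundary of a lift of $H$, and a single value $F_+$ at those on the upper boundary. By hypothesis $F_-<F_+$.

Put $G=D-H$. Let $Q=[r,s]$ lift an empty rectangle from $x$ that lies in $\supp D$ but not in $\supp G$. Then $G$ vanishes on a square $P$ common to $Q$ and a lift of $H$. Since $Q$ has height less than $n$, the domain $G$ is positive on the part of $Q$ outside this strip.

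Let $b$ be the last point of $\wt x$ on the upper boundary of the strip that is weakly to the left of $P$. Either $s$ is on that boundary too, or Lemma~\ref{lem:arm} gives $b\leads s$ for $(x,\supp G)$. In both cases $F_+\le F(s)$. By rotation, $F(r)\le F_-$. So $F(r)<F(s)$.
\end{proof}

\begin{lem}\label{lem:first}
If $I$ is as in Theorem~\ref{thm:main}, then every increasing maximal chain of $I$ begins with the atom of smallest label.
\end{lem}

\begin{proof}
We use induction on the length, the case of length one being trivial. Let $I$ have type $(D,\Theta)$ and start at $xm$. Let $I'$ be the interval remaining after the first step of the chain. By induction the second step has the smallest label among the atoms of $I'$. Therefore
\begin{equation}\label{eq:bound}
\text{no atom of $I'$ has a smaller label than the first step.}
\end{equation}

Suppose that the first step is a rectangle $R$, from $x$ to $x'$, of slope $t$. If $D-R$ contains a row $H$, then $H\in\mc K$ and $\theta_H$ is an atom of $I'$. So \eqref{eq:bound} says that $(x',\supp(D-R))$ is $t$-steep. By Lemma~\ref{lem:rectangle}, $(x,\supp D)$ is $t$-steep. Thus all other rectangle atoms of $I$ have larger slope. If $\theta_H$ is an atom of $I$ for a row $H$, then either $H\le D$, or $H\in\Theta$ and $\theta_H$ is an atom of $I'$. In both cases $t\le0$, and so $t<0$. Hence $\theta_H$ has a larger label than $R$. Square roots of columns always have larger labels than rectangles.

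Suppose that the first step is $\theta_K$ with $K\in\Theta$. Every other atom of $I$ is then an atom of $I'$, with the same first two label coordinates. These differ from those of $\theta_K$, so \eqref{eq:bound} gives the result.

Finally, suppose that the first step is $\theta_K$ with $K\notin\Theta$. Then $\theta_K$ is again an atom of $I'$, with $e_K$ raised by one. By \eqref{eq:bound}, $K$ must be a row with $\lambda(R_K(x))>0$. Also by \eqref{eq:bound}, $(x,\supp(D-K))$ is $0$-steep. Lemma~\ref{lem:row} shows that all rectangle atoms of $I$ have positive slope. If $\theta_H$ is an atom of $I$ for another row $H$, then it is an atom of $I'$, since different rows are disjoint. So its label is larger than that of $\theta_K$, as are the labels of square roots of columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:two} and~\ref{lem:first} verify the hypotheses of Lemma~\ref{lem:criterion}.
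\end{proof}

We now show that nothing weaker will do. Let a row $H$ and a column $V$ meet in the square $P$. The $2$-chain $C=H+V-P$ is called a \emph{cross}. By \eqref{eq:corner}, it is a domain from $z$ exactly when $z$ contains the NW and SE corners of $P$.

Every rectangle contained in $C$ lies in $H$ or in $V$. So the only atoms of $\mc P(C)$ are $H-P$ and $V-P$. After either atom an annulus remains, and it has only one decomposition. Hence $\mc P(C)$ consists of the two chains
\begin{equation}\label{eq:cross}
0<H-P<H<C,\qquad 0<V-P<V<C.
\end{equation}
Its open interval is a pair of disjoint edges, so it is not Cohen--Macaulay over any field.

\begin{thm}\label{thm:sharp}
Let $\B$ be a set of squares, and let $\mc K$ be a set of annuli disjoint from $\B$. Call an annulus \emph{free} if it is disjoint from $\B$ and not in $\mc K$. The following are equivalent.
\begin{enumerate}
\item Every closed interval of $\mc G^\B_{\mc K}$ is EL-shellable.
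\item Every closed interval of $\mc G^\B_{\mc K}$ is Cohen--Macaulay over some field.
\item There is no free row, or there is no free column.
\end{enumerate}
Moreover, all closed intervals are thin if and only if there is no free annulus.
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} and its reflection give (3)$\Rightarrow$(1), and Theorem~\ref{thm:basic} gives (1)$\Rightarrow$(2). If a row and a column are both free, their cross $C$ avoids $\B$ and contains no annulus of $\mc K$. An interval of type $(C,\varnothing)$ is then the poset \eqref{eq:cross}, which proves (2)$\Rightarrow$(3).

By the proof of Lemma~\ref{lem:two} and by Lemma~\ref{lem:index}, an interval of length two has two maximal chains unless its domain is a free annulus. In that case it has one.
\end{proof}

Sarkar's theorem is the case in which $\mc K=\varnothing$ and $\B$ is the set of $X$ markings. In the setting of \cite{MS} only one square is blocked, so without square roots some intervals are not shellable.

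\section{Order complexes}

We return to the posets $\mc P(D)$, with no square roots. Let $D\ne0$ be a positive domain from $x$, and let $\Delta(D)$ be the order complex of $\mc P(D)\sm\{0,D\}$. Define a simplicial complex
\[
A(D)=\Big\{\Sigma\text{ a set of annuli}\ \Big|\ \sum_{K\in\Sigma}K\le D\Big\}.
\]
Its vertices are the annuli contained in $D$. A set of vertices is a face unless it includes a row and a column that meet in a square where $D=1$.

\begin{thm}\label{thm:dual}
Let $\mu=\mu(D)$. There is a PL embedding of $A(D)$ in $S^{\mu-2}$ whose complement is homotopy equivalent to $\Delta(D)$. Consequently, for all $k$,
\[
\wt H_k(\Delta(D);\Z)\cong\wt H^{\mu-3-k}(A(D);\Z),
\]
and the M\"obius function of $\mc P(D)$ from $0$ to $D$ equals $\sum_{\Sigma\in A(D)}(-1)^{\mu-|\Sigma|}$.
\end{thm}

\begin{proof}
Let $\mc K$ be the set of all annuli, and let $\mc Q$ be the open interval of type $(D,\varnothing)$ in $\mc G_{\mc K}$ starting at $x$. By Theorems~\ref{thm:sharp} and~\ref{thm:basic}, its order complex is a PL sphere of dimension $\mu-2$.

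The elements of $\mc Q$ are the pairs $(E,\Sigma)$, other than $(0,\varnothing)$ and $(D,\varnothing)$, where $E$ is a positive domain from $x$ and $E+\sum_{K\in\Sigma}K\le D$. The order is
\[
(E,\Sigma)\preceq(E',\Sigma')\iff E'-E\ge\sum_{K\in\Sigma\sm\Sigma'}K.
\]
Let $\mc Q_0$ consist of the elements with $E=0$, and let $\mc Q_+$ consist of the others. The order complex of $\mc Q_0$ is the barycentric subdivision of $A(D)$. The order complexes of $\mc Q_0$ and $\mc Q_+$ are complementary full subcomplexes of the sphere. So the complement of the first deformation retracts onto the second.

The map $(E,\Sigma)\mapsto(E,\varnothing)$ on $\mc Q_+$ satisfies the hypotheses of Theorem~\ref{thm:closure}. Hence the order complex of $\mc Q_+$ collapses onto $\Delta(D)$. The homology statement is Alexander duality, and the M\"obius function is the reduced Euler characteristic of $\Delta(D)$.
\end{proof}

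\begin{lem}\label{lem:conflict}
Suppose that $D$ contains a row $H$ and a column $V$, and that $D(P)=1$ on their common square $P$. Then $\mc P(D)$ has a closed subinterval whose domain is the cross $C=H+V-P$.
\end{lem}

\begin{proof}
We have $C\le D$. The squares outside $C$ form an $(n-1)\times(n-1)$ planar array, in which each lattice point of $T$ appears exactly once. The NW corner of the array is the SE corner of $P$, and the SE corner of the array is the NW corner of $P$.

Let $E_1$ be the set of squares of the array that have no point of $x$ weakly NW of their NW corner. For $P'\in E_1$, apply Lemma~\ref{lem:box} to $P'$ and the lift of $P$ at the NW corner of the array. It gives $D(P')+1\ge2$. So $E_1\le D-C$.

Let $w^1<\dots<w^k$ be the points of $x$ with no other point of $x$ to their NW. The first is on the left edge of the array and the last is on the top edge. The region $E_1$ is a Young diagram, empty if $k=1$. By \eqref{eq:corner}, it is a domain from $x$ to a generator $x_1$. This generator is obtained by replacing the $w^l$ with the NW corner of the array and the SE corners of the rectangles $[w^l,w^{l+1}]$.

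Now apply the rotated construction to the domain $D-E_1$ from $x_1$. It gives a domain $E_2$ from $x_1$ to a generator $z$ containing the SE corner of the array, with $0\le E_2\le D-E_1-C$. The NW corner of the array is not moved, since it has other points of $x_1$ to its SE. So $C$ is a domain from $z$, and $[E_1+E_2,\,E_1+E_2+C]$ is the required subinterval.
\end{proof}

\begin{thm}\label{thm:cm}
The following are equivalent.
\begin{enumerate}
\item No closed subinterval of $\mc P(D)$ has a cross as its domain.
\item $\Delta(D)$ is a PL sphere or a PL ball.
\item $\mc P(D)$ is Cohen--Macaulay over some field.
\end{enumerate}
When these hold, $\Delta(D)$ is a sphere if and only if $D$ contains no annulus.
\end{thm}

\begin{proof}
A cross subinterval contradicts (3), by \eqref{eq:cross}. It also makes a pair of disjoint edges occur as a link in $\Delta(D)$, which contradicts (2). Condition (1) passes to subintervals, so it remains to prove (1)$\Rightarrow$(2). We use induction on $\mu(D)$.

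If $D$ contains no annulus, then $\Delta(D)$ is the whole sphere in the proof of Theorem~\ref{thm:dual}. Otherwise $A(D)$ is a nonempty simplex, by (1) and Lemma~\ref{lem:conflict}. The link of a vertex $E$ in $\Delta(D)$ is the join of $\Delta(E)$ and $\Delta(D-E)$, which is a PL ball or sphere by induction. So $\Delta(D)$ is a codimension zero PL submanifold of that sphere.

We now use standard facts about regular neighborhoods \cite[Chapter 3]{RS}. The derived neighborhood of the order complex of $\mc Q_0$ is a ball, because $A(D)$ is collapsible. The closure of its complement is therefore a ball, and it is a regular neighborhood of the order complex of $\mc Q_+$. That complex collapses onto $\Delta(D)$, so a regular neighborhood of $\Delta(D)$ is also a ball. A compact codimension zero submanifold of a closed manifold is PL homeomorphic to its regular neighborhood. Hence $\Delta(D)$ is a ball.
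\end{proof}

Once crosses are present, no restriction on the homology survives. The proof uses the known fact that independence complexes of bipartite graphs are suspensions \cite{NR}. We include the short argument.

\begin{thm}\label{thm:universal}
For every nonempty finite simplicial complex $L$, there is a positive domain $D$ on some grid such that $A(D)$ is homotopy equivalent to the suspension of $L$. Thus $\wt H_k(\Delta(D);\Z)\cong\wt H^{\mu(D)-4-k}(L;\Z)$ for all $k$.
\end{thm}

\begin{proof}
Number the pairs $(v,\sigma)$, where $\sigma$ is a facet of $L$ and $v$ is a vertex of $\sigma$, by $e=1,\dots,m$. On a large grid, assign a row to each vertex and a column to each facet. Keep the chosen rows at least $2m+2$ apart, and likewise the chosen columns. Let $R_e$ be the $(2e+1)\times(2e+1)$ block centered where the row of $v$ meets the column of $\sigma$.

The edges of these blocks lie on distinct grid circles, so their SW and NE corners extend to a generator $x$. Then $D=T+\sum_e R_e$ is a positive domain from $x$, where $T$ is the sum of all the squares.

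Write $A(D)=A_1\cup A_2$, where $A_1$ is the simplex on all the rows and $A_2$ is the union of the closed stars of the columns. Any intersection of these stars is the star of a simplex of columns. So $A_2$ is contractible by the nerve theorem \cite{Bj95}, and $A(D)$ is homotopy equivalent to the suspension of $A_1\cap A_2$.

A set of rows lies in $A_1\cap A_2$ when some column has $D\ge2$ in all of them. So $A_1\cap A_2$ is a union of simplices $N_\sigma$, where $N_\sigma$ is spanned by the rows met by the blocks of the pairs $(v,\sigma)$. A family of the $N_\sigma$ has a common vertex if and only if the corresponding facets do. By the nerve theorem, $A_1\cap A_2\simeq L$. The last claim follows from Theorem~\ref{thm:dual}.
\end{proof}

\section{Flow category}

In \cite[Section 5]{Sar}, the morphism space attached to two comparable elements is the order complex of the poset of chains between them that contain both. Composition is union of chains. Sarkar proves that this is a PL flow category whose morphism spaces are balls. His proof uses only that the poset has a grading and that its closed intervals are finite, thin and shellable.

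Choose $O$ markings, one in each row and column, and let $M$ be the Maslov grading of generators \cite{MOST}. The function
\[
xW^E\theta_\Sigma\longmapsto M(x)-2\sum_O E(O)-|\Sigma|
\]
drops by one along every step, so it grades the dual of $\mc G^\B_{\mc K}$. Theorem~\ref{thm:sharp} now gives the following, for the unblocked grid in particular.

\begin{thm}
Let $\B$ be any set of squares, and let $\mc K$ consist of all annuli disjoint from $\B$. Then Sarkar's construction, applied to the dual of $\mc G^\B_{\mc K}$, yields a PL flow category. The morphism space of a nontrivial interval of type $(D,\Theta)$ is a PL ball of dimension $\mu(D)+|\Theta|-1$.
\end{thm}

For example, the morphism space of an annulus $K$ is an arc. One end is the decomposition of $K$ into two rectangles, and the other is $\theta_K\theta_K$, the bubble. When $\mc K\ne\varnothing$, the mod $2$ chain complex of this category is acyclic, since removing a factor $\theta_K$ is a contraction. So the category does not itself compute knot Floer homology. What it provides is a compatible family of balls, one for each positive domain $D$. The boundary of each contains the space $\Delta(D)$ of broken trajectories.

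Without square roots, we have shown that $\mc P(D)$ is EL-shellable if $D$ contains no row or no column, and that it is not shellable if it has a cross subinterval. In all remaining cases $\Delta(D)$ is a PL ball. It would be interesting to know whether these balls are always shellable.

\end{document}
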